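\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1.} \textbf{#2}}

\title{Bounded activity, relaxation and instability for the nonlinear\\ integrate-and-fire model with superlinear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker--Planck equation for a network of integrate-and-fire neurons that fire by reaching $+\infty$ in finite time. We prove that the activity is bounded uniformly in time for every connectivity, which answers a question of Perthame, Rieutord and Salort. No upper bound on the growth of the drift is needed. When the growth is at most exponential, the problem is well posed for every initial probability measure. We then extend their exponential convergence theorem from independent neurons to weakly connected networks, for quadratic drifts as well as exponential ones, with a range of connectivities independent of the initial data. Finally, we show that this extension fails under strong inhibition: in contrast with the model with a finite threshold, the unique stationary state becomes unstable.
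\end{abstract}

\tableofcontents

\section{Introduction}

Quadratic and exponential integrate-and-fire neurons \cite{BL,FHVB} have no firing threshold. Their potential reaches $+\infty$ in finite time and is then reset. Perthame, Rieutord and Salort \cite{PRS1} gave a rigorous meaning to the corresponding Fokker--Planck equation for independent neurons. For a network with connectivity $b\in\R$, the equation is
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\partial_t u+\partial_x\big((h(x)+bN(t))u\big)-\partial_x^2u=N(t)\delta_0(x),\qquad x\in\R,\ t\ge0,\\
&N(t)=\lim_{x\to+\infty}h(x)u(t,x),\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
The network is excitatory if $b>0$ and inhibitory if $b<0$. The flux $N$ is its activity.

\subsection{Motivations}

The main theorems of \cite{PRS1} concern $b=0$. They give well-posedness in $L^1$ and exponential convergence to the stationary state $u_\infty$ in the norm
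\[
\|f\|_E=\int_\R\big(1+(-x)_+\big)|f| .
\]
Our aim is to find how far these statements extend to $b\ne0$.

The closest work is the sequel \cite{PRS2}. It assumes $h'\le Ch$ at $+\infty$ and $u_0\in L^2(u_\infty^{-1})$, and proves global well-posedness for every $b$. It bounds the Ces\`aro means of $N^2$ for $b\le0$ and of $N\ln N$ for $b>0$. Its pointwise bound on $N$ grows exponentially in time. The property $N\in L^\infty(\R_+)$, suggested by simulations, is left open after \cite[Theorem 1.2]{PRS2}. Exponential relaxation for small $|b|$ is obtained there from a Poincar\'e inequality. This excludes the quadratic model, and for $b>0$ the required smallness depends on $u_0$.

The model with a finite threshold and a linear drift gives a point of comparison. Its solutions can blow up for every $b>0$ \cite{CCP}. For every $b<0$ they converge to the stationary state, as was shown recently in \cite{Bh,Rel}. We shall see that a superlinear drift reverses both properties.

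\subsection{Assumptions}

Throughout, $h\in\mathcal C^1(\R)$ satisfies the following two conditions for some $x_1>0$.

\noindent\textbf{Behavior at $-\infty$:}
\begin{equation}\label{as:minus}
\exists\, 0<\ell\le L,\qquad -L\le h'\le-\ell\quad\text{on }(-\infty,-x_1].
\end{equation}
\textbf{Behavior at $+\infty$:}
\begin{equation}\label{as:plus}
h>0,\quad h'\ge0,\quad y(x):=\int_x^\infty\frac{dz}{h(z)}<\infty\qquad\text{on }[x_1,\infty).
\end{equation}
They are weaker than the standing assumptions of \cite{PRS1,PRS2}. We enlarge $L$ so that $h'\ge-L$ on $\R$, and we set $\Hh(x)=\int_0^xh$.

Some statements use one of the following conditions, which is then named explicitly:
\begin{gather}
\int_{x_1}^\infty\min\Big(1,\frac{h'}h\Big)\,dx=\infty,\label{as:G}\\
\exists\, c_0>0,\qquad h'\le c_0h\quad\text{on }[x_1,\infty),\label{as:E}\\
0<\liminf_{x\to+\infty}h'y\le\limsup_{x\to+\infty}h'y<\infty,\qquad \lim_{x\to+\infty}\frac{h'}{h^2}=0.\label{as:R}
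\end{gather}
Condition \eqref{as:G} only excludes staircase-like drifts. It follows from \eqref{as:E}, because $\ln h\to\infty$. It also holds when $\liminf xh'/h>0$, hence for every $h$ that is convex near $+\infty$. The drifts $-x+x_+^2$ and $-x+e^x$ satisfy all three conditions. The drifts equal to $e^{x^2}$ or $\exp(e^x)$ near $+\infty$ satisfy \eqref{as:G} and \eqref{as:R}.

For $a\in\R$ we define the stationary profile
\[
\psi_a(x)=\int_{x_+}^\infty e^{\Hh(x)-\Hh(z)+a(x-z)}\,dz ,
\]
so that $\psi_0$ is a multiple of $u_\infty$. We call a probability measure $u_0$ \emph{admissible} if
\begin{equation}\label{as:data}
\exists\, R_0\ge x_1,\ C_0>0,\qquad u_0\le C_0\psi_0\quad\text{on }[R_0,\infty).
\end{equation}
This says that the initial flux at $+\infty$ is bounded. Every compactly supported probability measure is admissible.

\subsection{Main results}

Weak solutions are defined in Section~\ref{sec:weak}. The first theorem answers the question of \cite{PRS2}, in a larger class of drifts.

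\begin{theorem}[Uniformly bounded activity]\label{th:bound}
Let $b\in\R$, and assume \eqref{as:G} if $b>0$. For every admissible $u_0$, Eq.~\eqref{eq:main} has a unique global weak solution, and
\[
\|N\|_{L^\infty(0,\infty)}\le C(h,b,R_0,C_0),\qquad \lim_{t\to\infty}\|N\|_{L^\infty(t,\infty)}\le C(h,b).
\]
\end{theorem}

For drifts of at most exponential growth, no condition on the data is needed.

\begin{theorem}[Well-posedness for measures]\label{th:meas}
Assume either \eqref{as:E} or $b=0$. For every probability measure $u_0$, Eq.~\eqref{eq:main} has a unique global weak solution. Under \eqref{as:E}, for every $b\in\R$ and $\delta>0$, we have $\|N\|_{L^\infty(\delta,\infty)}\le C(h,b,\delta)$.
\end{theorem}

The next statement uses only \eqref{as:minus} and \eqref{as:plus}. Its case $b=0$ contains \cite[Theorem 1.3]{PRS1}. We write $\|\cdot\|_1$ for the total variation norm.

\begin{theorem}[Long-term convergence]\label{th:conv}
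There are $b_0,M,\lambda>0$, depending only on $h$, with the following property. For $|b|\le b_0$ there is a unique stationary state $(u_b,N_b)$, and every global weak solution satisfies
\begin{equation}\label{eq:conv}
\forall t\ge0,\qquad \|u(t)-u_b\|_E+\int_t^{t+1}|N(s)-N_b|\,ds\le Me^{-\lambda t}\|u_0-u_b\|_E .
\end{equation}
\end{theorem}

For $b>0$ there can be several stationary states (Remark~\ref{rk:multi}), so some restriction on $b$ is necessary. For $b<0$ the stationary state is unique, and \cite{Bh,Rel} suggest that \eqref{eq:conv} should always hold. This is false.

\begin{theorem}[Instability under strong inhibition]\label{th:inst}
Assume \eqref{as:R}. There is $b_1<0$ such that the stationary state is unstable for every $b\le b_1$. More precisely, there are $\delta>0$ and $f\in\mathcal C_c^\infty(\R)$ with $\int f=0$ such that, for all small $\eps>0$, the solution with data $u_b+\eps f$ satisfies
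\[
\sup_{t\ge0}\|u(t)-u_b\|_1>\delta .
\]
\end{theorem}

The idea behind Theorem~\ref{th:bound} is the following. The integral of $N$ over a unit time interval is bounded. This is enough to make $u(t,x)$ smaller than any given $\eps$ for large $x$, uniformly in $t$. Comparison with $\psi_a$, for $a=b\sup N$, then gives $\sup N\le C+\eps b\sup N$. Section~\ref{sec:bounds} carries this out, and Section~\ref{sec:exist} treats existence and uniqueness. Theorems~\ref{th:conv} and~\ref{th:inst} are proved in Sections~\ref{sec:conv} and~\ref{sec:inst}. Section~\ref{sec:concl} lists what remains open.

\section{Weak solutions and the problem with a prescribed input}\label{sec:weak}

\subsection{Weak solutions and stationary states}

Following \cite[Definition 2.1 and Lemma 2.2]{PRS1}, we express the condition at infinity through conservation of mass.

\begin{definition}
A weak solution of \eqref{eq:main} on $[0,T)$ is a pair $(u,N)$ with the following properties. The map $t\mapsto u(t)$ is narrowly continuous with values in probability measures, and $u(0)=u_0$. The function $N\ge0$ belongs to $L^1_{loc}([0,T))$. The first line of \eqref{eq:main} holds in distributions.
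\end{definition}

The profiles $\psi_a$ satisfy
\begin{equation}\label{eq:psi}
(h+a)\psi_a-\psi_a'=\mathbf 1_{x>0},\qquad \psi_a(x)=\int_0^\infty\exp\Big(-ar-\int_x^{x+r}h\Big)dr\quad\text{for }x\ge0 .
\end{equation}
On $[x_1,\infty)$ we deduce
\begin{equation}\label{eq:psi2}
\psi_a'\le0,\qquad (h+a)\psi_a\le1,\qquad \frac1{\psi_{a'}}\le\frac1{\psi_a}+a'-a\quad\text{for }a\le a' .
\end{equation}
For the last inequality, observe that $1/\psi_a(x)-a$ is the mean of the nondecreasing function $r\mapsto h(x+r)$ under the probability density proportional to the integrand in \eqref{eq:psi}. This mean does not increase with $a$. Since $\psi_a$ has Gaussian decay at $-\infty$, the norms $\|\psi_a\|_E$ and $\|\psi_a'\|_E$ are finite, locally uniformly in $a$.

Integrating the stationary equation shows that the stationary states are given by
\begin{equation}\label{eq:stat}
u_b=N_b\psi_a,\qquad N_b=\Big(\int\psi_a\Big)^{-1},\qquad\text{where}\quad a\int\psi_a=b .
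\end{equation}
The continuous map $a\mapsto a\int\psi_a$ is an increasing bijection of $(-\infty,0]$ onto itself. It tends to $+\infty$ as $a\to+\infty$, by \eqref{eq:psi2} and Fatou's lemma. Hence, as in \cite{PRS2}, a stationary state exists for every $b$ and is unique for $b\le0$. It is admissible by \eqref{eq:psi2}.

\begin{remark}\label{rk:multi}
If $h$ is replaced by $h-c$, the equation for $a$ becomes $a\int\psi_{a-c}=b$. The left side is at least $C^{-1}e^c$ at $a=1$, and equals $c\int\psi_0$ at $a=c$. For large $c$, there are thus at least three stationary states for all $b$ in some interval of $(0,\infty)$.
\end{remark}

\subsection{Characteristics}

An \emph{input of size $K$} is a function $I$ with $\int_t^{t+2}|I|\le K$ for all $t$. Inputs defined on an interval are extended by $0$. Constants may depend on $h$, $K$ and their subscripts. We consider the linear equation
\begin{equation}\label{eq:lin}
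\partial_t\rho+\partial_x\big((h+I(t))\rho\big)-\partial_x^2\rho=g .
\end{equation}
Set $A(t)=\int_0^tI$. In the variable $w=x-A(t)$ the drift becomes $h(w+A(t))$, which is locally bounded together with its $w$-derivative. We always apply the interior $W^{2,1}_p$ estimates \cite{Kr1} and It\^o's formula for $W^{2,1}_p$ functions \cite{Kr2} in this variable.

Let $B$ be a Brownian motion and $\omega=A+\sqrt2B$. Path by path, we solve
\[
X^{s,z}_t=z+\int_s^th(X^{s,z}_r)\,dr+\omega(t)-\omega(s)
\]
up to the explosion time $\tau^{s,z}$, and we set $X=+\infty$ afterwards. There is no explosion to $-\infty$ because $h$ is bounded below. We write $q(s,z;t)=\Pb(\tau^{s,z}\le t)$. We denote by $p(s,z;t,\cdot)$ the law of $X_t^{s,z}$ on $\{\tau^{s,z}>t\}$; it has a density by Lemma~\ref{lem:kernel} below.

\begin{lemma}\label{lem:path}
Let $0<t-s\le2$ and let $\Omega$ be the oscillation of $\omega$ on $[s,t]$.
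\begin{enumerate}
\item[\rm(i)] If $z-\Omega\ge x_1$ and $y(z-\Omega)\le t-s$, then $\tau^{s,z}\le s+y(z-\Omega)$.
\item[\rm(ii)] If $z\le R$, then $q(s,z;t)\le\Pb(X_t^{s,z}\ge R+K+2)\le C_Re^{-c/(t-s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $Z=X-\omega+\omega(s)-\Omega$ satisfies $Z'=h(X)\ge h(Z)$. Hence $y(Z)$ decreases at speed at least $1$.

(ii) Consider the first passage at $R+K+2$ and the last passage at $R$ before it. Between these times $A$ contributes at most $K$ to the displacement, and $h$ contributes at most $1$ if $t-s$ is small enough. So $\sqrt2B$ oscillates by at least $1$. Larger values of $t-s$ are covered by increasing $C_R$.
\end{proof}

Note that all exponential moments of $\Omega$ are bounded. We also use the backward characteristics, as in Siegmund's duality \cite{Si}:
\[
Y_r=x-\int_0^rh(Y)-\omega(t)+\omega(t-r),\qquad J_r:=\partial_xY_r=\exp\Big(-\int_0^rh'(Y)\Big)\le e^{Lr}.
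\]
They do not explode because $h'\ge-L$. The map $x\mapsto Y_{t-s}$ is the inverse of $z\mapsto X_t^{s,z}$. A change of variables therefore gives
\begin{equation}\label{eq:dual}
\int f(z)p(s,z;t,x)\,dz=\E\big[f(Y_{t-s})J_{t-s}\big].
\end{equation}
The forward path issued from $Y_r$ at time $t-r$ has not exploded by time $t$. Thus Lemma~\ref{lem:path}(i) gives
\begin{equation}\label{eq:down}
Y_r\le C_r+\Omega\qquad\text{for }0<r\le2,\text{ uniformly in }x .
\end{equation}

We shall use the following \emph{comparison principle}. Let $\rho$ be a bounded solution of \eqref{eq:lin} with $g=0$ on $(t_0,t_1]\times[R,\infty)$, and let $\bar u\ge0$ be a supersolution. If $\rho\le\bar u$ at $t=t_0$ and at $x=R$, then $\rho\le\bar u$ everywhere. Indeed, up to the exit time from this domain, $\rho(t-r,Y_r)J_r$ is a bounded martingale and $\bar u(t-r,Y_r)J_r$ is a supermartingale.

\subsection{Representation of solutions}

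The \emph{reset process} is obtained by restarting $X$ from $0$ at each explosion, or spike. If it has law $f$ at time $s$, we denote by $S_{s,t}f$ its law at time $t$, and by $\nu_s[f]$ the mean counting measure of its spikes on $(s,\infty)$. We extend both linearly to signed measures $f$. By Lemma~\ref{lem:path}(ii), there is $\eta_0>0$ such that $q(s,0;s+\eta_0)\le\frac12$ for all $s$. Hence the number of spikes in an interval of given length has bounded moments, uniformly in the starting point. Moreover
\begin{equation}\label{eq:short}
\nu_s[\delta_z]\big((s,s+\eta]\big)\le2q(s,z;s+\eta)\qquad\text{for }\eta\le\eta_0 .
\end{equation}

\begin{lemma}\label{lem:rep}
Let $\rho$ be a narrowly continuous family of signed measures, locally bounded in total variation, that solves \eqref{eq:lin} with $\|g(t)\|_1\in L^1_{loc}$. Then
\[
\rho(t)=\int p(0,z;t,\cdot)\rho(0,dz)+\int_0^t\!\!\int p(s,z;t,\cdot)g(s,dz)\,ds .
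\]
If in addition $\int\rho(t)$ is constant and $g=n(t)\delta_0+\tilde g$ with $\int\tilde g(t)=0$, then
\begin{equation}\label{eq:reset}
\rho(t)=S_{0,t}\rho(0)+\int_0^tS_{s,t}\tilde g(s)\,ds,\qquad n(t)\,dt=\nu_0[\rho(0)]+\int_0^\infty\nu_s[\tilde g(s)]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, the right side of the first identity solves \eqref{eq:lin}. Let $F(t,x)$ be the mass that the difference of the two sides gives to $(-\infty,x]$. No flux comes from $-\infty$, because $|h|\le C(1+|x|)$ there and the measures are finite. So $F$ is a bounded solution of $\partial_tF+(h+I)\partial_xF-\partial_x^2F=0$ with $F(0)=0$. Since $Y$ does not explode, $F(t,x)=\E F(0,Y_t)=0$.

Now take the total mass in the first identity. This shows that $n\,dt$ is the sum of the first-spike measures of $\rho(0)$ and $\tilde g$, and of $\int\mathrm{Law}(\tau^{s,0})\,n(s)\,ds$. On intervals of length $\eta_0$ the last operator has norm at most $\frac12$. This renewal equation thus has a unique solution, given by iteration, which is \eqref{eq:reset}.
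\end{proof}

Given a probability measure $u_0$, an input $I$ and a source $N\ge0$, we set $\Lambda(t)=\int_0^tN$ and
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho(t)&=\int p(0,z;t,\cdot)\,u_0(dz)+\int_0^tp(s,0;t,\cdot)N(s)\,ds,\\
\Gamma(t)&=\int q(0,z;t)\,u_0(dz)+\int_0^tq(s,0;t)N(s)\,ds .
\end{aligned}
\end{equation}
The mass of $\rho(t)$ is $1+\Lambda(t)-\Gamma(t)$. By Lemma~\ref{lem:rep}, $(u,N)$ is a weak solution of \eqref{eq:main} if and only if $u=\rho$ and $\Gamma=\Lambda$ for the input $I=bN$.

For $\varphi\in\mathcal C^2$ with $\varphi'$ compactly supported, It\^o's formula gives
\begin{equation}\label{eq:ito}
\Big[\int\varphi\rho+\varphi(+\infty)\Gamma-\varphi(0)\Lambda\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\varphi''+(h+I)\varphi'\big)\rho .
\end{equation}
Take $\varphi$ increasing from $0$ to $1$ and translate it to $+\infty$. All terms vanish in the limit except those with $\Gamma$ and $h\varphi'$. We obtain
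\begin{equation}\label{eq:flux}
h\rho\le M\ \text{ on }(t_1,t_2)\times[R,\infty)\quad\Longrightarrow\quad\Gamma\text{ is $M$-Lipschitz on }[t_1,t_2].
\end{equation}

The next estimate is due to \cite{PRS2}.

\begin{lemma}\label{lem:L1}
For every weak solution, $N$ and $bN$ have size at most $K(h,b)$. This constant is uniform for $|b|\le1$.
\end{lemma}

\begin{proof}
Use \eqref{eq:ito} with $\varphi$ nondecreasing, $\varphi=0$ on $(-\infty,0]$, $\varphi(+\infty)=1$ and $|b|\varphi'\le\frac12$. It gives $\frac12\int_t^{t+2}N\le1+2\|\varphi''+h\varphi'\|_\infty$.
\end{proof}

\section{Uniform bounds on the activity}\label{sec:bounds}

\subsection{Decay of the density at $+\infty$}

The estimates of this subsection depend on the input only through its size. The first one uses a shift of the Brownian motion, in the manner of Bismut \cite{Bi}.

\begin{lemma}\label{lem:kernel}
For $0<t-s\le2$, we have $p(s,z;t,x)\le C(t-s)^{-1/2}\,\Pb(X_t^{s,z}\ge x)^{1/2}$.
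\end{lemma}

\begin{proof}
Let $r=t-s$, $c=e^{Lr}/r$ and $\eta>0$. Let $\tilde X$ be the path with input $I-c\eta$. The gap $X-\tilde X$ is nonnegative and its derivative is at least $c\eta-L(X-\tilde X)$. So $\tilde X_t\le X_t-\eta$ when $X_t<\infty$. Let $Z$ be the Cameron--Martin density of this shift, for which $\E(Z-1)^2=e^{c^2\eta^2r/2}-1$. Then
\[
\Pb(x<X_t\le x+\eta)\le\Pb(X_t>x)-\Pb(\tilde X_t>x)=\E\big[(1-Z)\mathbf 1_{X_t>x}\big].
\]
Apply the Cauchy--Schwarz inequality, divide by $\eta$ and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:Theta}
There is a Lipschitz function $\Theta\in\mathcal C^2(\R)$, constant on $(-\infty,0]$ and nondecreasing on $[x_1,\infty)$, such that
\begin{equation}\label{eq:Theta}
h\Theta'-\Theta''\le h'+C\quad\text{on }\R .
\end{equation}
Under \eqref{as:G}, $\Theta(+\infty)=+\infty$. Under \eqref{as:E}, $\Theta=\ln h+O(1)$ at $+\infty$.
\end{lemma}

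\begin{proof}
Let $\theta=\min(c_0,h'/h)$, with $c_0=1$ if \eqref{as:E} fails. For $x\ge x_1$ we set
\[
\Theta'(x)=\int_x^\infty\theta(z)h(z)e^{\Hh(x)-\Hh(z)}dz\in[0,c_0],\qquad\text{so that}\quad h\Theta'-\Theta''=\theta h\le h' .
\]
We take any $\mathcal C^2$ extension that is constant on $(-\infty,0]$. Since $h(z)\ge h(x)$ for $z\ge x\ge x_1$, Fubini's theorem gives
\[
\int_{x_1}^\infty\Theta'\ge\int_{x_1}^\infty\theta(z)\big(1-e^{\Hh(x_1)-\Hh(z)}\big)dz ,
\]
which is infinite under \eqref{as:G}. Under \eqref{as:E}, we have $\Theta'=h'/h+\Theta''/h$, and
\[
\int_{x_1}^x\frac{\Theta''}h=\Big[\frac{\Theta'}h\Big]_{x_1}^x+\int_{x_1}^x\frac{\Theta'h'}{h^2}=O(1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:decay}
Let $I$ and $N$ have size $K$, and let $\rho$ be given by \eqref{eq:rho}.
\begin{enumerate}
\item[\rm(i)] For every probability measure $u_0$, we have $\rho(t,x)\le C_\delta e^{-\Theta(x)}$ for $0<\delta\le t\le2$ and $x\ge K+2$.
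\item[\rm(ii)] Let $u_0$ be admissible and $b\in\R$, and assume \eqref{as:G} if $b>0$. There are $\eps>0$ and $R\ge R_0$, depending only on $h,b,K,R_0,C_0$, such that
\begin{equation}\label{eq:small}
b_+\eps\le\tfrac14\qquad\text{and}\qquad\rho\le\eps\quad\text{on }[0,2]\times[R,\infty).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}{Mass starting from the left.} Let $z\le R_1$ and $0<t-s\le2$. By Lemmas~\ref{lem:path}(ii) and~\ref{lem:kernel}, $p(s,z;t,x)\le C_{R_1}$ for $x\ge R_1+K+2$, and $p$ tends to $0$ uniformly there as $t\downarrow s$. By \eqref{eq:Theta},
\[
\big((h+I)e^{-\Theta}\big)'-\big(e^{-\Theta}\big)''=e^{-\Theta}\big(h'-h\Theta'+\Theta''-I\Theta'-\Theta'^2\big)\ge-C(1+|I|)e^{-\Theta}.
\]
So $\exp\big(C\int_s^t(1+|I|)-\Theta(x)\big)$ is a supersolution. The comparison principle gives
\begin{equation}\label{eq:p1}
p(s,z;t,x)\le C_{R_1}e^{-\Theta(x)}\qquad\text{for }z\le R_1,\quad x\ge R_1+K+2 .
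\end{equation}

\step{2}{Mass starting anywhere.} Let $\delta\le t\le2$ and $r=\delta/2$. By \eqref{eq:dual} and Lemma~\ref{lem:kernel},
\[
p(0,z;t,x)=\E\big[p(0,z;t-r,Y_r)J_r\big]\le C_\delta\,\E J_r .
\]
It\^o's formula for $\Theta(Y)$ and \eqref{eq:Theta} give $\ln J_r\le\Theta(Y_r)-\Theta(x)+C+\mathcal M_r$, where $\mathcal M$ is a martingale with bounded bracket. Since $\Theta(x)\le C(1+x_+)$, \eqref{eq:down} shows that $\E e^{2\Theta(Y_r)}\le C_\delta$. By Cauchy--Schwarz, $\E J_r\le C_\delta e^{-\Theta(x)}$. Together with \eqref{eq:p1} for the source term, this proves (i).

\step{3}{Admissible data.} Split $u_0$ at a point $R_1\ge R_0$. Use \eqref{eq:p1} for the left part and for the source, and \eqref{eq:dual} for the right part. This gives
\[
\rho(t,x)\le C_{R_1}e^{-\Theta(x)}+e^{2L}C_0\psi_0(R_1)\qquad\text{for }t\le2,\quad x\ge R_1+K+2 .
\]
If $b\le0$, we only need this to be bounded. If $b>0$, we choose $R_1$ large and then $R$ large.
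\end{proof}

\subsection{Comparison with the stationary profiles}

Stationary profiles serve as supersolutions for the finite threshold model in \cite{CPSS}. Here the parameter of the profile is tied to the unknown supremum of $N$.

\begin{lemma}\label{lem:barrier}
Let $a\ge0$, $R\ge x_1$ and $I\le a$ on $[0,T]$. Suppose that $\rho\le\eps$ on $[0,T]\times[R,\infty)$ and $u_0\le C_0\psi_0$ on $[R,\infty)$. Set $C_1=\max\big(C_0,\eps/\psi_0(R)\big)$. Then
\[
\rho\le(C_1+\eps a)\psi_a\quad\text{on }[0,T]\times[R,\infty),\qquad \Gamma'\le C_1+\eps a\quad\text{on }[0,T].
\]
\end{lemma}

\begin{proof}
On $[R,\infty)$ we have $\big((h+I)\psi_a\big)'-\psi_a''=(I-a)\psi_a'\ge0$, so $\psi_a$ is a supersolution. At $t=0$ and at $x=R$, \eqref{eq:psi2} gives $\rho/\psi_a\le\rho/\psi_0+a\rho\le C_1+\eps a$. We conclude by comparison, and by \eqref{eq:flux} since $h\psi_a\le1$.
\end{proof}

\begin{prop}\label{prop:apriori}
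Under the assumptions of Theorem~\ref{th:bound}, let $(u,N)$ be a weak solution on $[0,T)$ with $N\in L^\infty_{loc}([0,T))$. There are $M_0$ and $R$, depending only on $h,b,R_0,C_0$, such that
\[
N\le M_0\quad\text{on }[0,T),\qquad u\le M_0\psi_0\quad\text{on }[0,T)\times[R,\infty).
\]
If $T=\infty$, then $M_\infty:=\lim_{t\to\infty}\|N\|_{L^\infty(t,\infty)}\le C(h,b)$.
\end{prop}

\begin{proof}
\step{1}{The uniform bound.} By Lemma~\ref{lem:L1}, Proposition~\ref{prop:decay}(i) applies with initial time $t-1$, for any $t\ge1$. It gives $\eps^*$ and $R^*$, depending only on $h$ and $b$, such that
\begin{equation}\label{eq:star}
b_+\eps^*\le\tfrac14,\qquad u\le\eps^*\quad\text{on }[1,T)\times[R^*,\infty).
\end{equation}
Combining this with \eqref{eq:small}, we get $\eps$ and $R$ with $b_+\eps\le\frac14$ and $u\le\eps$ on $[0,T)\times[R,\infty)$. Fix $t<T$ and let $M=\|N\|_{L^\infty(0,t)}$. Lemma~\ref{lem:barrier} with $a=b_+M$ yields $M\le C_1+M/4$. Both bounds follow with $M_0=\frac43C_1$, because $\psi_a\le\psi_0$.

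\step{2}{The initial data are forgotten.} Let $K=K(h,b)$. Choose $R'\ge\max(R^*,x_1+2K)$ such that $\gamma:=1/(2y(R'-2K))\ge\ln4$. Fix $a>b_+M_\infty$ and set
\[
m(t)=\sup_{x\ge R'}\frac{u(t,x)}{\psi_a(x)} .
\]
This is bounded for $t\ge1$, by Step 1 and \eqref{eq:psi2}. Take $t_0$ so large that $I=bN\le a$ after $t_0$. On $[t_0,t_0+1]\times[R',\infty)$ we define
\[
g(t,x)=e^{-\gamma(t-t_0)}\big(2-2\gamma\,y(\xi)\big),\qquad \xi=x-K-\int_{t_0}^tI\in[x-2K,x].
\]
We have $1\le e^{\gamma(t-t_0)}g\le2$, $\partial_xg\ge0$ and $\partial_x^2g\le0$. Also $\partial_tg+I\partial_xg=-\gamma g$ and $h\partial_xg\ge2\gamma e^{-\gamma(t-t_0)}$. Hence $\partial_tg+(h+I)\partial_xg-\partial_x^2g\ge0$. The cross term $-2\psi_a'\partial_xg$ is nonnegative, so $g\psi_a$ is a supersolution. Comparing $u$ with $\big(\eps^*/\psi_a(R')+m(t_0)g\big)\psi_a$, we get
\[
m(t_0+1)\le\frac{\eps^*}{\psi_a(R')}+\frac12m(t_0).
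\]
By \eqref{eq:flux} and \eqref{eq:psi2}, $M_\infty\le\limsup m\le2\eps^*\big(1/\psi_0(R')+a\big)$. Letting $a\downarrow b_+M_\infty$ gives $M_\infty\le4\eps^*/\psi_0(R')$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

For $T\le1$, let $\mathcal K_T$ be the set of absolutely continuous nondecreasing functions $\Lambda$ on $[0,T]$ with $\Lambda(0)=0$ and $\Lambda(T)\le1$. Let $\Gamma[\Lambda]$ be given by \eqref{eq:rho} with $N=\Lambda'$ and $I=b\Lambda'$. Here $K=1+|b|$. We look for a fixed point of $\Gamma$. For finite thresholds, smallness of the density is used in a similar way in \cite{LS}.

We work with $W=X-A$, which solves $dW=h(W+A)\,dt+\sqrt2\,dB$. Set $Q(s,w;t)=q(s,w+A(s);t)$ for $s<t$, and $Q=0$ for $s\ge t$. Let $t_m=\min\big(T,\inf\{s:\Lambda(s)\ge m\}\big)$. The change of variable $m=\Lambda(s)$ gives
\begin{equation}\label{eq:GammaQ}
\Gamma[\Lambda](t)=\int Q(0,w;t)\,u_0(dw)+\int_0^1Q(t_m,-bm;t)\,dm .
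\end{equation}

\subsection{Dependence on the input}

\begin{lemma}\label{lem:sens}
Let $\Lambda_1,\Lambda_2\in\mathcal K_T$ and $D=|Q_1-Q_2|$. For each $R>0$ there is a function $\eta_R(T)$, tending to $0$ as $T\to0$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] $|\partial_sQ_i|\le C_R$ for $|w|\le R$.
\item[\rm(ii)] $\int_\R D\,dw\le C\|\Lambda_1-\Lambda_2\|_\infty$, and $D\le\eta_R(T)\|\Lambda_1-\Lambda_2\|_\infty$ for $w\le R$.
\item[\rm(iii)] Under \eqref{as:E}, $\int_0^TD\,dt\le C\|\Lambda_1-\Lambda_2\|_{L^1(0,T)}$ for all $s,w$. For $w\le R$, the constant $C$ can be replaced by $\eta_R(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Local regularity.} By Lemma~\ref{lem:path}(ii), $Q\le C_Re^{-c/(t-s)}$ for $w\le R$ and $s<t$. Hence $Q$ solves
\[
\partial_sQ+h(w+A(s))\partial_wQ+\partial_w^2Q=0,
\]
also across $s=t$. We apply the interior $W^{2,1}_p$ estimates to $Q$ and then to $\partial_wQ$. They bound $\partial_wQ$ and $\partial_w^2Q$, and therefore $\partial_sQ$, by $C_Re^{-c/T}$ for $|w|\le R$. This proves (i).

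The bound on $\partial_wQ$ extends to all $w\le R$. Indeed, $h'$ is bounded above on half-lines $(-\infty,R']$. So two paths starting from $w<w'\le R$ stay within $C_R(w'-w)$ of each other until the upper one reaches $R$. We then apply the Markov property at that time.

\step{2}{Proof of (ii).} Let $d=\|A_1-A_2\|_\infty\le|b|$ and $C_*=2e^L$. Start $W_1$ from $w$ and $W_2$ from $w+C_*d$. As long as $Z=W_2-W_1\ge d$, we have $Z'\ge-L(Z+d)$. So $Z\ge d$ up to time $T$, and $W_2$ explodes no later than $W_1$. By symmetry,
\[
D(s,w;t)\le Q_2(s,w+C_*d;t)-Q_2(s,w-C_*d;t).
\]
Integration in $w$ gives the first bound, and Step 1 gives the second.

\step{3}{Proof of (iii).} Let $\hat h(x)=h(\max(x,x_1))$ and $\hat y(x)=\int_x^\infty1/\hat h$. Under \eqref{as:E}, $\ln\hat h$ and $\ln\hat y$ are Lipschitz, and $|h'|\le C\hat h$. For $x\ge x_1$ define
\[
\Xi'(x)=\int_{x_1}^xh'(z)e^{\Hh(z)-\Hh(x)}dz\in[0,c_0],\qquad\text{so that}\quad\Xi''+h\Xi'=h' .
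\]
We extend $\Xi$ as in Lemma~\ref{lem:Theta}. The same computation gives $\Xi=\ln\hat h+O(1)$, and $h'\le\Xi''+h\Xi'+C$ on $\R$.

For $\lambda\in[1,2]$, let $A_\lambda=(2-\lambda)A_1+(\lambda-1)A_2$. Let $W^\lambda=X^\lambda-A_\lambda$ be the corresponding path from $(s,w)$, with explosion time $\tau_\lambda$. For $s\le r<t<\tau_\lambda\wedge T$, It\^o's formula for $\Xi(X^\lambda)$ gives
\[
\int_r^th'(X^\lambda)\le\ln\frac{\hat h(X_t^\lambda)}{\hat h(X_r^\lambda)}+\mathcal M_\lambda .
\]
Here $\mathcal M_\lambda$ is a constant plus twice the supremum of the modulus of a martingale with bounded bracket, so its exponential moments are bounded. Since
\[
\partial_\lambda W^\lambda_t=\int_s^t\exp\Big(\int_r^th'(X^\lambda)\Big)h'(X^\lambda_r)\,(A_2-A_1)(r)\,dr,
\]
we obtain $|\partial_\lambda\hat y(W_t^\lambda)|\le Ce^{\mathcal M_\lambda}\|A_1-A_2\|_{L^1}$.

Suppose that $\sigma=\inf_\lambda\tau_\lambda<T$. Along a sequence $t\uparrow\sigma$ we have $\min_\lambda\hat y(W_t^\lambda)\to0$; otherwise all the paths could be continued beyond $\sigma$. Along this sequence, for $i=1,2$,
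\[
\limsup\hat y(W^i_t)\le C\|A_1-A_2\|_{L^1}\int_1^2e^{\mathcal M_\lambda}d\lambda .
\]
Let $\Omega$ be $|b|$ plus the oscillation of $\sqrt2B$ on $[0,1]$. Lemma~\ref{lem:path}(i) gives
\[
\tau_i\wedge T-t\le C\hat y(X^i_t-\Omega)\le Ce^{C\Omega}\hat y(W_t^i);
\]
when its hypotheses fail, the first inequality follows from $T\le1$. Consequently
\[
|\tau_1\wedge T-\tau_2\wedge T|\le Ce^{C\Omega}\,\mathbf 1_{\tau_1\wedge\tau_2<T}\,\|A_1-A_2\|_{L^1}\int_1^2e^{\mathcal M_\lambda}d\lambda .
\]
Finally, $\int_0^TD\,dt\le\E|\tau_1\wedge T-\tau_2\wedge T|$. We conclude by Cauchy--Schwarz and Lemma~\ref{lem:path}(ii).
\end{proof}

We have $\int_0^1|t^1_m-t^2_m|\,dm=\|\Lambda_1-\Lambda_2\|_{L^1}$. Hence \eqref{eq:GammaQ} and (i) give
\[
\big|\Gamma[\Lambda_1]-\Gamma[\Lambda_2]\big|(t)\le\int D(0,w;t)\,u_0(dw)+\int_0^1D(t_m^2,-bm;t)\,dm+C\|\Lambda_1-\Lambda_2\|_{L^1}.
\]
We split $u_0$ at a point $R\ge|b|$. If $u_0$ is admissible and $R\ge R_0$, (ii) yields
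\begin{equation}\label{eq:c1}
\|\Gamma[\Lambda_1]-\Gamma[\Lambda_2]\|_\infty\le C\big(C_0\psi_0(R)+\eta_R(T)+T\big)\|\Lambda_1-\Lambda_2\|_\infty .
\end{equation}
Under \eqref{as:E}, for any probability measure $u_0$, (iii) yields
\begin{equation}\label{eq:c2}
\|\Gamma[\Lambda_1]-\Gamma[\Lambda_2]\|_{L^1}\le C\big(u_0((R,\infty))+\eta_R(T)+T\big)\|\Lambda_1-\Lambda_2\|_{L^1}.
\end{equation}
In both cases the factor is at most $\frac12$ if we take $R$ large and then $T$ small.

\subsection{Proof of Theorems~\ref{th:bound} and~\ref{th:meas}}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Take $\eps,R$ from Proposition~\ref{prop:decay}(ii), $C_1$ from Lemma~\ref{lem:barrier}, and $M=2C_1$. If $\Lambda\in\mathcal K_T$ and $\Lambda'\le M$, then $\Gamma[\Lambda]'\le C_1+\eps b_+M\le M$. For $T\le1/M$, the map $\Gamma$ therefore preserves the closed set $\{\Lambda\in\mathcal K_T:\Lambda'\le M\}$. By \eqref{eq:c1} it has a fixed point there, for a time $T$ that depends only on $h,b,R_0,C_0$.

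By Proposition~\ref{prop:apriori}, $u(t)$ remains admissible with constants independent of $t$. So the solution extends to all times, and the same proposition gives the two bounds.

Estimate \eqref{eq:c1} holds on all of $\mathcal K_T$. Hence any other weak solution agrees with this one for a short time. Applying this at the first time where they could separate proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meas}]
Assume \eqref{as:E}. By Proposition~\ref{prop:decay}(i) and Lemma~\ref{lem:Theta}, $h\rho\le C_\delta$ for $t\ge\delta$ and large $x$. By \eqref{eq:flux} and Lemma~\ref{lem:path}(ii), for every $\Lambda\in\mathcal K_T$,
\[
\Gamma[\Lambda]\text{ is $C_\delta$-Lipschitz on each }[\delta,T],\qquad \Gamma[\Lambda](t)\le\inf_{R>0}\big(u_0((R,\infty))+2C_Re^{-c/t}\big).
\]
The last bound tends to $0$ with $t$. For small $T$, the nonnegative nondecreasing functions with these two properties form a closed subset of $L^1(0,T)$ contained in $\mathcal K_T$. So \eqref{eq:c2} gives local existence. It also gives uniqueness, as above.

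Under \eqref{as:E} we have $\psi_0(x)\ge\int_0^1e^{-rh(x+1)}dr\ge c/h(x)$ for $x\ge x_1$. Hence $u(t)$ is admissible for $t>0$, and Theorem~\ref{th:bound} continues the solution globally. For $\delta\le1$, Lemma~\ref{lem:L1} and Proposition~\ref{prop:decay}(i) show that the constants $R_0,C_0$ of $u(\delta)$ depend only on $h,b,\delta$. This gives the bound on $N$.

Now let $b=0$. For bounded compactly supported $u_0$, the law of the first spike is absolutely continuous, by \eqref{eq:dual} and Lemma~\ref{lem:barrier} with no source. This extends to $u_0\in L^1$ by density, and to measures by Lemma~\ref{lem:kernel} and the Markov property. The measure $\nu_0[u_0]$ is the convolution of this law with a renewal measure, so it has a density $N$. Then $(S_{0,t}u_0,N)$ is a weak solution, and it is unique by Lemma~\ref{lem:rep}.
\end{proof}

\section{Long time convergence by the Doeblin--Harris method}\label{sec:conv}

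Harris's theorem is used in \cite{PRS1} for $b=0$. Its combination with Duhamel's formula for weak coupling appears in \cite{DG,CY} for other neuron models. We apply it to the input $I=bN(t)$ itself, so that the derivative in the error term falls on $u_b$ and not on $u$.

Let $(u,N)$ be a global weak solution and $(u_b,N_b)$ a stationary state. The differences $v=u-u_b$ and $n=N-N_b$ solve \eqref{eq:lin} with $I=bN$ and $g=n\delta_0-bn\,u_b'$. Lemma~\ref{lem:rep} gives
\begin{equation}\label{eq:duh}
v(t)=S_{0,t}v(0)-b\int_0^tn(s)\,S_{s,t}u_b'\,ds,\qquad n\,dt=\nu_0[v(0)]-b\int_0^\infty n(s)\,\nu_s[u_b']\,ds ,
\end{equation}
and the same formulas hold from any initial time. For $|b|\le1$, Lemma~\ref{lem:L1} bounds $N_b$ and $a=bN_b$. Then $\|u_b'\|_E$ is uniformly bounded, and $\int_R^\infty|u_b'|=u_b(R)$ tends to $0$ uniformly as $R\to\infty$.

\subsection{Control of the activity by the density}

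\begin{lemma}\label{lem:n}
For every $b$ we have $\int_t^{t+1}|n|\le C\|v(t)\|_1$. The constant is uniform for $|b|\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:duh} and \eqref{eq:short}, for $\eta\le\eta_0$,
\[
\int_t^{t+\eta}|n|\le2\|v(t)\|_1+2|b|\Big(\sup_s\int|u_b'(z)|\,q(s,z;s+\eta)\,dz\Big)\int_t^{t+\eta}|n| .
\]
By Lemma~\ref{lem:path}(ii), the last term can be absorbed when $\eta$ is small. Then \eqref{eq:duh} gives $\|v(t+\eta)\|_1\le C\|v(t)\|_1$, and we iterate.
\end{proof}

\subsection{Contraction for all inputs of a given size}

\begin{prop}\label{prop:harris}
There are $C,\gamma>0$ such that, for every input of size $K$ and every $f$ with $\int f=0$,
\[
\|S_{s,t}f\|_E\le Ce^{-\gamma(t-s)}\|f\|_E\qquad\text{for }t\ge s .
\]
\end{prop}

\begin{proof}
We use \cite[Theorem 1.3]{HM}, which states the following. Let $P$ be a Markov kernel and $V\ge0$. Assume that $PV\le\kappa V+C'$ with $\kappa<1$. Assume also that $P(z,\cdot)\ge\alpha\mu$ on $\{V\le R\}$, where $\alpha>0$, $\mu$ is a probability and $R>2C'/(1-\kappa)$. Then $P$ is a strict contraction on measures of zero mass for the norm $\int(1+\beta V)|f|$. The number $\beta>0$ and the contraction factor depend only on $\kappa,C',\alpha,R$. It is thus enough to check both conditions for $S_{s,s+2}$, uniformly in $s$ and $I$.

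Take $V\in\mathcal C^2$ with $V\ge0$, $V=-x$ on $(-\infty,-1]$ and $V=0$ on $[0,\infty)$. Resets do not change $V$, and \eqref{as:minus} gives $V''+(h+I)V'\le-\ell V+C(1+|I|)$. Hence
\[
\int V\,S_{s,t}\delta_z\le e^{-\ell(t-s)}V(z)+C\qquad\text{for }0\le t-s\le2 .
\]

For the minorization, Lemma~\ref{lem:path}(i) gives $R'$ such that $q(s,z;s+1)\ge\frac12$ for $z\ge R'$. We may assume that $\{V\le R\}\subset[-R',\infty)$. In the moving variable the drift is uniformly bounded on bounded intervals. The interior lower bound for the Dirichlet kernel of such an interval \cite{Ar} gives $\alpha>0$ with
\[
p(s,z;t,x)\ge2\alpha\qquad\text{for }|z|\le R',\quad x\in[0,1],\quad1\le t-s\le2 .
\]
For $|z|\le R'$ we use this directly. For $z>R'$ we use it after the first reset, on the event that this reset occurs before $s+1$. In both cases $S_{s,s+2}\delta_z\ge\alpha\mathbf 1_{[0,1]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
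Let $|b|\le1$ and $\|v(0)\|_E<\infty$. The constants below depend only on $h$. Since $\int u_b'=0$, \eqref{eq:duh}, Proposition~\ref{prop:harris} and Lemma~\ref{lem:n} give
\[
\|v(t)\|_E\le Ce^{-\gamma t}\|v(0)\|_E+C|b|\sum_{0\le j\le t}e^{-\gamma(t-j)}\|v(j)\|_1 .
\]
Let $\lambda=\gamma/2$. The finite quantity $m=\sup_{t\le T}e^{\lambda t}\|v(t)\|_E$ satisfies $m\le C\|v(0)\|_E+C|b|m$. For $|b|\le b_0:=\min(1,1/(2C))$ we get $m\le2C\|v(0)\|_E$ for all $T$. With Lemma~\ref{lem:n} this is \eqref{eq:conv}. Applying it to a second stationary state proves uniqueness.
\end{proof}

\section{Instability under strong inhibition}\label{sec:inst}

That the time needed to initiate a spike acts like a delay is a known heuristic \cite{GBW}. Oscillations in related quadratic networks with instantaneous synapses are reported in \cite{dV}. The use of a characteristic equation follows \cite{BH,Co}. We locate one of its roots using estimates on the real axis only.

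In this section we assume \eqref{as:R}. We write $a=-bN_b>0$, $\psi=\psi_{-a}$ and $\xi=h-a$. By \eqref{eq:stat}, $a\to\infty$ as $b\to-\infty$. For the constant input $-a$ and $\operatorname{Re}\zeta>0$, we set
\[
\phi_\zeta(x)=\E e^{-\zeta\tau^{0,x}},\qquad \Delta(\zeta)=1-\phi_\zeta(0)-a\int\psi'\phi_\zeta\,dx .
\]
Both are holomorphic in $\zeta$. We have $\phi_\zeta''+\xi\phi_\zeta'=\zeta\phi_\zeta$, $\phi_\zeta(+\infty)=1$ and $|\phi_\zeta|\le\phi_{\operatorname{Re}\zeta}<1$. For real $\zeta$, the function $\phi_\zeta$ is positive and nondecreasing in $x$.

\subsection{A root of the characteristic equation}

\begin{prop}\label{prop:root}
For all large $a$, the function $\Delta$ has a zero with positive real part.
\end{prop}

\begin{proof}
For large $a$, define $x_a\ge x_1$ by $h(x_a)=a$, and set
\[
\mu=\frac1{y(x_a)},\qquad G=\frac{a^2}\mu,\qquad x^*=x_a+\mu^{-1/2}.
\]
By \eqref{as:R}, $x_a$, $\mu$ and $G$ tend to infinity with $a$. All constants below are independent of $a$.

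\step{1}{The profile.} By \eqref{as:R}, $(\ln y)'=-1/(hy)\ge-Ch'/h$. So $y$ is comparable to $1/\mu$ on $[x_a,x_{2a}]$, and there is $\kappa\ge1$ with
\[
\mu/\kappa\le h'\le\kappa\mu\qquad\text{on }[x_a,x_{2a}].
\]
In particular $x_{2a}-x_a\ge a/(\kappa\mu)\gg\mu^{-1/2}$. We have $\xi\ge\sqrt\mu/\kappa$ beyond $x^*$, and $\xi\le3\kappa\sqrt\mu$ on $[0,x_a+3\mu^{-1/2}]$. Then \eqref{eq:psi} and \eqref{eq:psi2} give
\begin{equation}\label{eq:prof}
\psi\le\frac C{\xi+\sqrt\mu}\quad\text{on }[x_a,\infty),\qquad \psi\ge\frac c{\sqrt\mu}\quad\text{on }[0,x_a+2\mu^{-1/2}].
\end{equation}
Since $-\psi'=\mathbf 1_{x>0}-\xi\psi$ and $h$ is bounded below, it follows that
\begin{equation}\label{eq:prof2}
-\psi'\le Ca\psi\quad\text{on }(-\infty,x^*],\qquad \int_{x_a}^\infty\psi\le\frac C\mu\ln(1+\sqrt G)+2y(x_{2a})\le\frac C\mu\ln G .
\end{equation}

\step{2}{The Riccati equation.} Fix a real $\sigma>0$. Let $\zeta=\mu\sigma$, $\phi=\phi_\zeta$ and $\chi=\phi'/\phi\ge0$, so that $\chi'=\zeta-\chi^2-\xi\chi$. We claim that, for large $a$,
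\begin{equation}\label{eq:ric}
\chi\ge\frac\zeta{2(\xi+\sqrt\zeta)}\quad\text{on }[x_a,\infty),\qquad \chi(x^*)\le(1+\sqrt\sigma)\sqrt\mu .
\end{equation}
Fix $x\ge x_a$ and let $\chi_0\le\sqrt\zeta/2$ be the claimed lower bound at $x$. On $[0,x]$ we have $\xi\le\xi(x)$, so $\chi'\ge\zeta/2$ wherever $\chi\le\chi_0$. Thus $\chi$ reaches $\chi_0$ before the point $\zeta^{-1/2}\le x_a$, and stays above it up to $x$. For the second bound, $\chi'\le\zeta-\chi^2$ on $[x_a,\infty)$, which gives $\chi(x_a+r)\le\sqrt\zeta+1/r$.

We also record two identities, which follow from the equations for $\psi$ and $\phi$:
\begin{equation}\label{eq:ids}
(\psi\phi')'=\zeta\psi\phi-\mathbf 1_{x>0}\phi',\qquad (\psi\chi)'=\zeta\psi-\psi\chi^2-\chi\quad\text{for }x>0 .
\end{equation}

\step{3}{Upper bounds.} Let $\mathcal E(\sigma)=a\int(-\psi')_+\phi_{\mu\sigma}$, which is nonincreasing in $\sigma$. For real $\zeta$ we have $-\int\psi'\phi=\int\psi\phi'\ge0$, hence $a\int|\psi'|\phi\le2\mathcal E(\sigma)$. Therefore, for complex $\sigma$ with $\operatorname{Re}\sigma>0$,
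\begin{equation}\label{eq:maj}
|\Delta(\mu\sigma)|\le2+2\mathcal E(\operatorname{Re}\sigma).
\end{equation}
Take $\sigma$ real again. The first identity in \eqref{eq:ids}, with \eqref{eq:prof} and \eqref{eq:ric}, gives
\[
\zeta\int_{-\infty}^{x^*}\psi\phi\le\big(1+\psi(x^*)\chi(x^*)\big)\phi(x^*)\le C_\sigma\phi(x^*).
\]
By \eqref{eq:prof2},
\begin{equation}\label{eq:E}
\mathcal E(\sigma)\le C_\sigma G\,\phi(x^*)+a\int_{x^*}^\infty|\psi'|\phi .
\end{equation}
Since $\phi\le1$ and $a\psi(x^*)\le C\sqrt G$, we first obtain
\begin{equation}\label{eq:up1}
\mathcal E(\sigma)\le C_\sigma G\qquad\text{for every }\sigma>0 .
\end{equation}
Now take $\sigma=\sigma_1:=4\kappa$. On $[x_a,x_{2a}]$, \eqref{eq:ric} gives $\chi\ge2\xi'/(\xi+\sqrt\zeta)$. Integrating from $x$ to $x_{2a}$, we find
\[
\phi\le C\,\frac{(\xi+\sqrt\mu)^2}{a^2}\qquad\text{on }[x_a,\infty),
\]
the bound being trivial beyond $x_{2a}$. In particular $\phi(x^*)\le C/G$. By \eqref{eq:prof}, we also have $\phi\le\min(1,C(a\psi)^{-2})$ on $[x_a,\infty)$. The change of variable $r=a\psi$ in \eqref{eq:E} gives
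\begin{equation}\label{eq:up2}
\mathcal E(\sigma_1)\le C+\int_0^\infty\min(1,Cr^{-2})\,dr\le C .
\end{equation}

\step{4}{Lower bounds.} For real $\zeta\ge1$ we have
\begin{equation}\label{eq:low1}
\Delta(\zeta)=1-\phi_\zeta(0)+a\int\psi\phi_\zeta'\ge1-\phi_\zeta(0)\ge c>0,
\end{equation}
because the explosion occurs later with input $-a$ than with input $0$. Next, the second identity in \eqref{eq:ids} and \eqref{eq:prof2} give
\[
-\ln\phi(x^*)=\int_{x^*}^\infty\chi\le\psi(x^*)\chi(x^*)+\zeta\int_{x^*}^\infty\psi\le C_\sigma+C_2\sigma\ln G,
\]
where $C_2$ does not depend on $\sigma$. On $[x^*,x^*+\mu^{-1/2}]$ we have $\psi\ge c/\sqrt\mu$, $\chi\ge c_\sigma\sqrt\mu$ and $\phi\ge\phi(x^*)$. Hence $\Delta(\mu\sigma)\ge a\int\psi\chi\phi\ge c_\sigma G^{1/2-C_2\sigma}$. For $\sigma_0=1/(4C_2)$ this reads
\begin{equation}\label{eq:low2}
\Delta(\mu\sigma_0)\ge cG^{1/4}.
\end{equation}

\step{5}{Conclusion.} Suppose that, along a sequence $a\to\infty$, the function $\sigma\mapsto\Delta(\mu\sigma)$ has no zero in the half-plane $\Pi=\{\operatorname{Re}\sigma>\sigma_0/2\}$. Then
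\[
U_a(\sigma)=\frac{\ln|\Delta(\mu\sigma)|}{\ln G}
\]
is harmonic in $\Pi$. It is uniformly bounded above by \eqref{eq:maj} and \eqref{eq:up1}, and $\liminf U_a(\sigma_0)\ge\frac14$ by \eqref{eq:low2}. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $U$ with $U(\sigma_0)\ge\frac14$.

By \eqref{eq:maj} and \eqref{eq:up2}, $U\le0$ where $\operatorname{Re}\sigma>\sigma_1$. By \eqref{eq:low1}, $U\ge0$ on the real axis. The maximum principle forces $U=0$ for large $\operatorname{Re}\sigma$, hence on all of $\Pi$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:inst}}

Fix $b$ such that $\Delta(\zeta_0)=0$ for some $\zeta_0$ with $\operatorname{Re}\zeta_0>0$. The zeros of $\Delta$ are countable, so we can choose $\gamma\in(0,\operatorname{Re}\zeta_0)$ with $\Delta\ne0$ on the line $\operatorname{Re}\zeta=\gamma$. For a measure $m$ on $\R_+$, let $\hat m$ be its Laplace transform and $\|m\|_\gamma=\int e^{-\gamma t}|m|(dt)$.

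\step{1}{The linearized equation.} Let $\bar\nu_s$ be the spike measure for the constant input $-a$. By the renewal property, the Laplace transform of $\bar\nu_0[f]$ is $\int\phi_\zeta f/(1-\phi_\zeta(0))$. The measure $k=b\,\bar\nu_0[u_b']=-a\,\bar\nu_0[\psi']$ has a density, by the case $b=0$ of Theorem~\ref{th:meas} applied to $h-a$. It satisfies
\[
\|k\|_\gamma<\infty,\qquad 1+\hat k(\zeta)=\frac{\Delta(\zeta)}{1-\phi_\zeta(0)} .
\]
Wiener's theorem \cite[Chapter 2]{GLS} states that, if $j\in L^1(\R)$ and its Fourier transform never equals $-1$, then $n\mapsto n+j*n$ is invertible on $L^1(\R)$. We apply it to $j=e^{-\gamma t}k$, extended by $0$ for $t<0$. This gives
\begin{equation}\label{eq:wiener}
\|n\|_\gamma\le C\|n+k*n\|_\gamma\qquad\text{whenever }\|n\|_\gamma<\infty .
\end{equation}

\step{2}{The remainder.} Since $\phi_{\zeta_0}$ is not constant, there is a real $f\in\mathcal C_c^\infty(\R)$ with $\int f=0$ and $\int\phi_{\zeta_0}f\ne0$. For small $\eps$, the data $u_b+\eps f$ are admissible with the same constants. By Theorem~\ref{th:bound}, $n$ is then bounded independently of $\eps$.

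Suppose that $\sup_t\|v(t)\|_1\le\delta\le1$. Lemma~\ref{lem:n} gives $\int_t^{t+1}n^2\le C\delta$ for all $t$. The input is $-a+bn$, and the spike times are functions of the path $\omega$. By the Cameron--Martin formula, Cauchy--Schwarz and the bound on the second moment of the number of spikes,
\[
\big|\nu_s[\delta_z]-\bar\nu_s[\delta_z]\big|\big((s,s+T]\big)\le C_T\sqrt\delta\qquad\text{for all }s,z,T .
\]
Both measures have bounded mass on unit intervals. Hence $\|\nu_s[\delta_z]-\bar\nu_s[\delta_z]\|_\gamma\le\eta(\delta)e^{-\gamma s}$, where $\eta(\delta)\to0$ as $\delta\to0$. The second formula in \eqref{eq:duh} now reads
\begin{equation}\label{eq:volt}
n+k*n=\eps\,\bar\nu_0[f]+\mathcal R,\qquad \|\mathcal R\|_\gamma\le C\eta(\delta)\big(\eps+\|n\|_\gamma\big).
\end{equation}

\step{3}{Contradiction.} If $\delta$ is small, \eqref{eq:wiener} and \eqref{eq:volt} give $\|n\|_\gamma\le C\eps$, and then $\|\mathcal R\|_\gamma\le C\eta(\delta)\eps$. We take the Laplace transform of \eqref{eq:volt} at $\zeta_0$, which is allowed because $\operatorname{Re}\zeta_0>\gamma$. The left side vanishes, so
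\[
\Big|\frac{\int\phi_{\zeta_0}f}{1-\phi_{\zeta_0}(0)}\Big|\le C\eta(\delta).
\]
This is false once $\delta$ is small enough, independently of $\eps$. \qed

\section{Conclusion}\label{sec:concl}

For the quadratic and exponential models, Eq.~\eqref{eq:main} has a unique global solution for every connectivity and every initial probability measure. After any positive time, the activity is bounded by a constant that does not depend on the data. The convergence estimate of \cite{PRS1} persists for weak connectivity and fails under strong inhibition.

Three questions remain open. First, we do not know whether \eqref{as:G} can be removed when $b>0$. Second, for $b\ne0$ and drifts that violate \eqref{as:E}, we construct solutions only for admissible data, although Theorem~\ref{th:conv} applies to any global weak solution. Third, Theorem~\ref{th:inst} proves instability but does not describe the later behavior of solutions. Periodic solutions are the natural candidates, and we have not proved that they exist.

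\end{document}
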